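\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\def\eps{\varepsilon}
\def\Li{\mathop{\rm Li}\nolimits}
\def\B{{\rm B}}
\def\G{{\rm G}}

\begin{document}

\title{Weakly deformed Gentile statistics\\ of the dilute Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A fractional statistics without adjustable parameters is constructed for the three-dimensional Bose gas with weak repulsion. Levels are filled independently, and their capacities and weights are explicit functions of the scattering length. This ideal gas is proved to reproduce the interaction part of the many-body free energy with a relative error that vanishes in the dilute limit. The convergence is uniform from zero temperature up to any fixed multiple of the critical one, in a box and in every power-law trap. In a trap the statistics can be chosen independent of temperature. In a box a temperature-dependent level shift is used, and it is proved that no temperature-independent statistics suffices. For harmonic oscillators the model yields the known corrections to the energy, condensate fraction and critical temperature.
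\end{abstract}

\section{Introduction}

Distributions intermediate between those of Bose and Fermi can be obtained by limiting the filling of a level \cite{Gentile,DaiXie}, by generalizing the exclusion principle \cite{Haldane,Wu}, or by changing the weights of multiple occupation \cite{Polychronakos}. One of their uses is to replace an interacting system by an ideal one. The two-dimensional Bose gas obeys exclusion statistics in the mean-field approximation \cite{Bhaduri,Hansson}, and related evidence comes from simulations and experiments in one and two dimensions \cite{Zhang,Wei}.

Less is known in three dimensions (3D). Rovenchak \cite{Rovenchak} proposed the weakly nonadditive Polychronakos statistics (WNAPS) for a trapped Bose gas. Its two parameters were fixed by matching the energy and the known shifts of the critical temperature, without an error estimate. Later two-parametric models, both for anyons \cite{Rovenchak2,Hornetska} and for interacting bosons \cite{Gavrilik}, match a few virial coefficients. Anghel, Nemnes and Gulminelli \cite{Anghel} rewrote mean-field theory in any dimension as a \emph{mutual} exclusion statistics, in which the levels remain coupled by a self-consistency equation. None of these works gives a gas of independent levels with controlled accuracy on both sides of the transition.

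Such a gas is constructed here. The main idea is to let the capacity of a level be inversely proportional to the scattering phase shift. The condensate is then represented by a sea of filled levels, which has the Thomas--Fermi equation of state, and a small deformation of the weights accounts for collisions in the thermal cloud. The comparison is made with the many-body Hamiltonian. It relies on the known free energy of the uniform dilute gas \cite{HYL}, established rigorously in \cite{Seiringer,Yin,Basti}.

Section~\ref{sec:def} defines the statistics and states the main result. The grand potentials of the model and of the interacting gas are expanded in Secs.~\ref{sec:series} and \ref{sec:int}, and the proof is completed in Sec.~\ref{sec:F}. Harmonic oscillators and the comparison with WNAPS are the subject of Sec.~\ref{sec:ho}, and finite-size effects that of Sec.~\ref{sec:Tc}. Section~\ref{sec:box} shows that temperature dependence cannot be avoided in a box. Section~\ref{sec:concl} concludes.

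\section{Statistics definition}\label{sec:def}

In units $\hbar=2m=k_\B=1$, the system to be modeled is
\begin{equation}\label{eq:H}
H=\sum_i\left[-\nabla_i^2+V({\bf r}_i)\right]
+\sum_{i<j}a_s^{-2}\,\Phi\!\left(|{\bf r}_i-{\bf r}_j|/a_s\right).
\end{equation}
The fixed function $\Phi\ge0$ is continuous, has finite range and unit scattering length, and $\Phi(0)>0$. The gas is held in a box or in a power-law trap. The latter means that $V$ is continuous, positive away from the origin, and homogeneous of degree $s>0$. The density of states is proportional to $\eps^{\sigma-1}$, with $\sigma=3/2$ in the box and $\sigma=3/2+3/s$ in the trap. Denote
\[
\kappa=\sigma+\tfrac12,\quad \zeta_0=\zeta(3/2),\quad
\lambda=\sqrt{4\pi/T},\quad \eta=a_s/\lambda,\quad
Z_1=\lambda^{-3}\!\int e^{-V/T}d{\bf r}.
\]
The thermodynamic limit is taken by dilating the container at fixed $T$, $a_s$ and
\[
\nu=N/Z_1=\zeta(\sigma)\,(T_\B/T)^\sigma ,
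\]
where $T_\B$ is the critical temperature of the ideal Bose gas. Sums over levels then become $Z_1\int_0^\infty d\xi\,\xi^{\sigma-1}/\Gamma(\sigma)$ with $\xi=\eps/T$. The value of $\eta$ at $T_\B$ is denoted by $\eta_\B$.

Each one-particle level is given a capacity $M$ and a deformation $b$:
\begin{equation}\label{eq:Mb}
M=\frac{\pi}{2a_s}\,\overline{k^{-1}}
=\frac{\Gamma(\sigma)}{2\Gamma(\kappa-1)}\,\frac1{\eta\sqrt\xi},
\qquad
b=a_s\overline{k}=\frac{4\Gamma(\sigma)}{\Gamma(\kappa)}\,\eta\sqrt\xi .
\end{equation}
The bar is the average over the classical energy shell $k^2+V=\eps$. Since $\eta\sqrt\xi=a_s\sqrt{\eps/4\pi}$, neither parameter depends on $T$ or $N$, and $bM$ is a constant. In a box, $M=\pi/(2a_sk)$ and $b=a_sk$.

The statistics comes in two versions, $\chi=0$ and $\chi=1$. Put
\begin{equation}\label{eq:u}
u_l=\chi\zeta_0\sqrt l-\frac{l^2}{2}\sum_{i=1}^{l-1}\frac1{[i(l-i)]^{3/2}},
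\qquad
v_n=\sum_{1\le l\le\min(n,\sqrt M)}u_l .
\end{equation}
For levels $\eps_j$ with degeneracies $g_j$, the grand partition function is defined by
\begin{equation}\label{eq:def}
\ln\Xi=\sum_j g_j\phi_j,\qquad
\phi=\ln\sum_{0\le n\le M}e^{bv_n-nx},\qquad
x=\frac{\eps+\chi\Delta-\mu}{T}.
\end{equation}
Here $\Delta=T\delta$, with $\delta=4\zeta_0\eta$, is the Hartree--Fock shift at the critical density. The occupation numbers are $n_j=-\partial\phi_j/\partial x$. For $b=0$ this is the Gentile statistics with a level-dependent capacity. For $\chi=0$ the weights and the levels are all independent of temperature.

The free energy at mean particle number $N$ is $F=\sup_\mu(\mu N-T\ln\Xi)$. Let $F_\chi$, $F_{\rm int}$ and $F_\B$ refer to the model (\ref{eq:def}), the Hamiltonian (\ref{eq:H}) and the ideal Bose gas, all in the thermodynamic limit.

\medskip\noindent\textbf{Main result.} \textit{For every $K>1$,}
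\begin{equation}\label{eq:main}
\lim_{\eta_\B\to0}\ \sup_{0<T\le KT_\B}|{\cal R}-1|=0,
\qquad
{\cal R}=\frac{F_\chi-F_\B}{F_{\rm int}-F_\B}.
\end{equation}
\textit{This holds for $\chi=1$ in the box and in every power-law trap, and for $\chi=0$ in every power-law trap. In the box it fails for every temperature-independent statistics of independent levels, as defined in Sec.~\ref{sec:box}.}

\section{Series expansions}\label{sec:series}

In this section $t=(\mu-\chi\Delta)/T$, so that $x=\xi-t$. Write $t_\pm=\max(\pm t,0)$ and $p=\ln\Xi/Z_1$. The positive constants $C,c$ depend only on $\sigma$, $\Phi$ and $K$. Errors are measured on the scale of the interaction terms,
\[
w(t)=\eta e^{-t_-}+t_+^\kappa/\eta .
\]
A quantity is $o(w)$ if its ratio to $w$ tends to zero, uniformly in $t$, as $\eta\to0$ and $\eta^2t_+\to0$. Two rules are used for $t>0$.
\begin{itemize}
\item[(i)] $\eta^At^B\le\eta^{A-1+2B/\kappa}\,w$ for $0\le B\le\kappa$. This follows from $w\ge\eta^{1-B/\kappa}(t^\kappa/\eta)^{B/\kappa}$.
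\item[(ii)] If $\psi(t)\to0$ as $t\to0$ and $|\psi|\le C(1+t^\kappa)$, then $\eta\psi(t)=o(w)$. For $t^\kappa\le\eta$ use $\eta\le w$, and for $t^\kappa\ge\eta$ use $\eta|\psi|\le2C\eta w$.
\end{itemize}

Let $L(x)=-\ln(1-e^{-|x|})$ and $M'=\lfloor M\rfloor+1$. Denote by $\langle\cdot\rangle_\G$ the Gentile average, with weights $e^{-nx}$ on $0\le n\le M$. Summing the geometric series gives
\begin{equation}\label{eq:phi}
\phi=L(x)+\lfloor M\rfloor x_--L(M'x)+\ln\langle e^{bv}\rangle_\G .
\end{equation}
The four terms are integrated in turn. The range $\xi\le2t_+$ is called the lower region. In the remaining upper region, $x\ge\xi/2+t_-$.

The first term gives
\[
\Lambda_\sigma(t)=\frac1{\Gamma(\sigma)}\int_0^\infty\xi^{\sigma-1}L(\xi-t)\,d\xi ,
\]
which equals $\Li_{\sigma+1}e^t$ for $t\le0$. The function $L$ decays exponentially and has only a logarithmic singularity. Hence $\Lambda_\sigma'=\Lambda_{\sigma-1}$ is continuous for all $t$ and is at most $C(1+t_+^{\sigma-3/2})$.

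The second term describes the filled levels. With $M$ in place of $\lfloor M\rfloor$ it gives $t_+^\kappa/[2\eta\Gamma(\kappa+1)]$. The rounding error is at most $Ct_+^{\sigma+1}\le C\eta\sqrt{t_+}\,w=o(w)$.

The third term is negligible. In the lower region $M'\ge c/(\eta\sqrt t)$, so it contributes at most $C\eta t^{\sigma-1/2}$, which is $o(w)$ by (i). In the upper region $L(M'x)\le e^{-t_-}L(c\sqrt\xi/\eta)$, which integrates to $C\eta^{2\sigma}e^{-t_-}=o(w)$.

For the fourth term, one factor of $i(l-i)$ in (\ref{eq:u}) is at least $l/2$, so $|u_l|\le C\sqrt l$. If $M<1$ then $v_n=0$, and if $M\ge1$ then $b\le C$. In both cases
\begin{equation}\label{eq:bv}
|v_n|\le Cn^{3/2},\qquad |bv_n|\le C\min(b^{1/4},1),
\end{equation}
because $|v_n|\le CM^{3/4}$. The lower region thus contributes at most $C\eta^{1/4}t^{\sigma+1/8}$, which is $o(w)$ by (i).

In the upper region, (\ref{eq:bv}) gives
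\[
\left|\ln\langle e^{bv}\rangle_\G-b\langle v\rangle_\G\right|\le Cb^{5/4}\langle|v|\rangle_\G .
\]
Moreover $\langle v\rangle_\G=\sum_lu_l\pi_l$. For $l\le\sqrt M$, $\pi_l=(e^{-lx}-e^{-M'x})/(1-e^{-M'x})$ is the probability of $n\ge l$, and $\pi_l=0$ otherwise. Since $0\le e^{-lx}-\pi_l\le e^{-x\max(l,\sqrt M)}$,
\[
\Big|\ln\langle e^{bv}\rangle_\G-b\sum_lu_le^{-lx}\Big|
\le Cb\,e^{-t_-}\sum_l\sqrt l\left[b^{1/4}e^{-l\xi/2}+e^{-\max(l,\sqrt M)\xi/2}\right].
\]
The first part integrates to $O(\eta^{5/4})e^{-t_-}$. The second gives $o(\eta)e^{-t_-}$ by dominated convergence, as $M\to\infty$ at fixed $\xi$ and $\sum_l l^{1/2-\kappa}<\infty$. What remains is
\[
\frac{4\eta}{\Gamma(\kappa)}\int_{2t_+}^\infty\xi^{\kappa-1}\sum_lu_le^{-l(\xi-t)}\,d\xi .
\]
For $t\le0$ this equals $4\eta Q_\chi(t)$, where $Q_\chi(t)=\sum_lu_ll^{-\kappa}e^{lt}$. For $t>0$ the integrand is dominated by $\xi^{\kappa-1}\sum_l|u_l|e^{-l\xi/2}$. The integral is therefore bounded and continuous at $t=0$, and (ii) allows the expression to be replaced by $4\eta Q_\chi(0)$.

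Altogether,
\begin{equation}\label{eq:Pi}
p_\chi=\Pi_\chi(t)+o(w),\qquad
\Pi_\chi(t)=\Lambda_\sigma(t)+\frac{t_+^\kappa}{2\eta\,\Gamma(\kappa+1)}+4\eta\,Q_\chi(-t_-).
\end{equation}

\section{Weakly interacting Bose gas}\label{sec:int}

From now on $t=(\mu-\Delta)/T$. Consider first the box, where $\nu=\rho\lambda^3$ and $\rho$ is the density. Let $f(\nu)$ be the convex free energy density of (\ref{eq:H}) in units of $T/\lambda^3$, let $f_\B$ be its ideal-gas value, and put
\[
f_*(\nu)=f_\B(\nu)+\eta\left[2\nu^2-(\nu-\zeta_0)_+^2\right].
\]
The lower bound of Seiringer \cite[Theorem~1]{Seiringer} and the upper bound of Basti \textit{et al.} \cite[Theorem~1.1]{Basti}, first obtained by Yin \cite{Yin}, state the following. For each $\nu_1>0$, one has $f-f_*=o(\eta\nu^2)$ as $\rho a_s^3=\eta^3\nu\to0$, uniformly in $\nu\ge\nu_1$.

For all $\nu$, positivity of $\Phi$ and the ideal-gas trial state give $0\le f-f_\B\le C\eta\nu^2$. Using this for $\nu\le\nu_1$, with $\nu_1$ arbitrarily small, one finds
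\begin{equation}\label{eq:ff}
|f-f_*|\le o(1)\,\eta\,(\nu+\nu^2)\qquad(\eta\to0,\ \eta^3\nu\to0).
\end{equation}

The reduced pressure is $P(t)=\sup_\nu[(t+\delta)\nu-f(\nu)]$, and $P_*$ is defined likewise from $f_*$. Both suprema are attained below $\bar\nu=C_1(e^{-t_-}+t_+/\eta)$ for a large constant $C_1$, as follows.
\begin{itemize}
\item For $t\le-1$, convexity and $0\le P(t)\le\Li_{5/2}e^{t+\delta}$ give $P'(t)\le2P(t+\frac12)\le Ce^t$.
\item For $t\ge-1$, Eq.~(\ref{eq:ff}) gives $f(\bar\nu)-f(\zeta_0)\ge\eta(\bar\nu^2/2-C)$. This exceeds $(t+\delta)(\bar\nu-\zeta_0)$, and convexity of $f$ excludes $\nu>\bar\nu$.
\end{itemize}
The same arguments apply to $f_*$. Hence $|P-P_*|\le o(1)\,\eta(\bar\nu+\bar\nu^2)=o(w)$.

Let $\nu_*(t)=P_*'(t)$ be the maximizer for $f_*$. For $t\ge0$ one has $\nu_*=\zeta_0+t/2\eta$ and
\[
P_*=\zeta(5/2)+\zeta_0t+\frac{t^2}{4\eta}+2\eta\zeta_0^2 .
\]
For $t<0$ one has $\nu_*=\Li_{3/2}e^{t_1}$, where $t_1=t+4\eta(\zeta_0-\nu_*)$ lies between $t$ and $\min(t+\delta,0)$. With $Y=\Li_{3/2}e^t$ and $A(\nu)=4\zeta_0\nu-2\nu^2$, the variational formula gives
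\[
\eta A(Y)\le P_*-\Li_{5/2}e^t\le\eta A(\nu_*).
\]
Since $\nu_*-Y=o(e^t)$ uniformly in $t<0$, the middle expression is $\eta A(Y)+o(w)$.

The coefficients (\ref{eq:u}) were chosen so that $4Q_1(t)=A(Y)$ for $\kappa=2$. For $t>0$, the difference $\Lambda_{3/2}(t)-\zeta(5/2)-\zeta_0t$ is $o(t)$ near zero and $O(t)$ everywhere. It is $o(w)$, because $w\ge2t$ always and $w\ge t/\sqrt\eta$ for $t\ge\sqrt\eta$. Thus $P_*=\Pi_1+o(w)$ in the box.

In a trap the thermodynamic limit is given by the local pressure, cf.~\cite{Marchioro}:
\begin{equation}\label{eq:lda}
p_{\rm int}(t)=\int_0^\infty P(t-y)\,dm(y),\qquad
dm=\frac{y^{\beta-1}dy}{\Gamma(\beta)},\quad\beta=\sigma-\tfrac32 .
\end{equation}
To see this, divide space into cubes of side $\ell$. An upper bound on $\Xi$ is obtained with Neumann conditions, no interaction between cubes, and $V$ replaced by its minimum in each cube. A lower bound is obtained with Dirichlet cubes separated by the range of the interaction, and $V$ replaced by its maximum. Now dilate the trap and then let $\ell\to\infty$. Distant cubes are dominated by the ideal gas, and the bulk pressure is independent of boundary conditions \cite{Robinson}. Both bounds therefore tend to (\ref{eq:lda}). The box is included by taking $dm$ to be a unit mass at $y=0$.

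Define $p_*$ by (\ref{eq:lda}) with $P_*$ in place of $P$. This fractional integral maps
\[
\Lambda_{3/2}\mapsto\Lambda_\sigma,\qquad
\frac{t_+^2}{4\eta}\mapsto\frac{t_+^\kappa}{2\eta\Gamma(\kappa+1)},\qquad
e^{lt}\mapsto l^{-\beta}e^{lt}\quad(t\le0).
\]
For $t>0$, the image of $Q_1(-t_-)$ is continuous at zero and at most $C(1+t^\beta)$, so (ii) applies to it. Finally, by (i), the image of the box scale $w$ is at most $C$ times the trap scale $w$. In every geometry, therefore,
\begin{equation}\label{eq:pint}
p_{\rm int}=p_*+o(w),\qquad p_*=\Pi_1(t)+o(w).
\end{equation}

\section{Free energy}\label{sec:F}

Equations (\ref{eq:Pi}) and (\ref{eq:pint}) give $p_1=p_*+o(w)$. For $\chi=0$ the argument in (\ref{eq:Pi}) is $t+\delta$, and $w(t+\delta)\le Cw(t)$. The continuity of $\Lambda_\sigma'$ and $Q_0$, together with (ii), gives
\begin{align*}
\Lambda_\sigma(t+\delta)-\Lambda_\sigma(t)&=\delta\Li_\sigma e^{-t_-}+o(w),\\
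4\eta\left[Q_0(-(t+\delta)_-)-Q_1(-t_-)\right]&=-\delta\Li_\sigma e^{-t_-}+o(w),
\end{align*}
and these two changes cancel. The term of the filled levels changes by at most $C(t+\delta)_+^{\kappa-1}\le C\eta^{1-2/\kappa}w$. This is $o(w)$ when $\kappa>2$, that is, in a trap. There $p_0=p_*+o(w)$ as well.

It remains to pass to fixed $N$. Let $p=p_*+o(w)$ be any of these convex functions, or $p_{\rm int}$, so that
\[
F=TZ_1\sup_t\,[(t+\delta)\nu-p(t)].
\]
Let $F_*$ correspond to $p_*$, let $t_*$ solve $p_*'(t_*)=\nu$, and put $D=\eta+(t_*)_+^\kappa/\eta$. The formulas for $\nu_*$ show that $p_*$ is the sum of $t_+^\kappa/[2\eta\Gamma(\kappa+1)]$ and an increasing convex function. They also show that $p_*'\le Ce^t$ for $t\le0$.

For $T\le KT_\B$ one has $\nu\ge c$, so $t_*\ge-C$. Further, $(t_*)_+^{\kappa-1}\le C\eta\nu$, which gives
\[
\eta\le\sqrt K\,\eta_\B,\qquad \eta^2(t_*)_+\le C\eta_\B^{2+1/(\kappa-1)} .
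\]
The expansions above thus apply uniformly as $\eta_\B\to0$.

With the density profile $\nu_*=\nu_*(t_*-y)$,
\[
F_*=TZ_1\int[f_*(\nu_*)+y\nu_*]\,dm .
\]
The same integral with $f_\B$ is an upper bound for $F_\B$, since $\int\nu_*dm=\nu$. Using $\nu_*(t)\ge e^{-t_-}+t_+/2\eta$, one obtains
\begin{equation}\label{eq:low}
F_*-F_\B\ge TZ_1\,\eta\int\nu_*^2\,dm\ge c\,TZ_1D .
\end{equation}

Now put $t_2=(t_*)_+$ and $t_3=2t_2+\eta^{2/\kappa}$, so that $w(t_3)\le CD$. Since $\nu\le p_*'(t_2)$, the function $t\nu-p_*(t)$ decreases between $t_2$ and $t_3$ by at least
\[
p_*(t_3)-p_*(t_2)-(t_3-t_2)\,p_*'(t_2)\ge c\,\frac{(t_3-t_2)^\kappa}{\eta}\ge c'\,w(t_3).
\]
An error $o(w)$ cannot compensate this decrease. The concave function $t\nu-p(t)$ therefore attains its supremum at some $t\le t_3$. As $w$ is increasing,
\[
|F-F_*|\le o(1)\,TZ_1w(t_3)=o(F_*-F_\B)
\]
by (\ref{eq:low}). Applying this to $F_\chi$ and to $F_{\rm int}$ proves (\ref{eq:main}).

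\section{3D harmonic oscillators}\label{sec:ho}

For isotropic oscillators $\sigma=3$, $\eps_j=\omega(j+\frac32)$, $g_j=(j+1)(j+2)/2$ and $Z_1=(T/\omega)^3$. In terms of the oscillator length $a_{\rm ho}$, the parameters (\ref{eq:Mb}) are
\[
M_j=\frac{8a_{\rm ho}}{3a_s\sqrt{2j+3}},\qquad
b_j=\frac{32}{15\pi}\,\frac{a_s}{a_{\rm ho}}\sqrt{2j+3}.
\]
The version $\chi=1$ is used in this section and the next.

Two estimates of the occupation numbers are needed for $x>0$. First,
\begin{equation}\label{eq:n1}
0\le\frac1{e^x-1}-\langle n\rangle_\G=\frac{M'}{e^{M'x}-1}\le\frac{e^{-Mx/2}}{x}.
\end{equation}
Second, Gentile averages of increasing functions do not exceed Bose averages, so (\ref{eq:bv}) yields
\begin{equation}\label{eq:n2}
n_j-\langle n\rangle_\G=\frac{{\rm Cov}_\G(n,e^{bv}-1)}{\langle e^{bv}\rangle_\G},
\qquad
|n_j-\langle n\rangle_\G|\le Cb\,(1+x^{-5/2})e^{-x}.
\end{equation}

Fix $\theta=T/T_\B<1$ in the thermodynamic limit, and let $t$ be of order $\eta^{2/5}$. In the upper region, (\ref{eq:n1}) and (\ref{eq:n2}) allow $n_j$ to be replaced by the Bose distribution, with an integrated error $O(\eta)$.

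In the lower region the weights $e^{bv_n}$ are bounded above and below. Hence $n_j$ differs by at most $C\min(M,1/|x|)$ from $\lfloor M\rfloor$ for $x<0$ and from zero for $x>0$. The integrated error is $O(t^2\ln\eta)$.

The energy is $E=\sum_jg_j\eps_jn_j-N\Delta/2$, where the last term is $N(\Delta-T\,d\Delta/dT)$. Up to $O(\eta^{4/5}\ln\eta)$, one then finds
\[
\nu=\nu_0+\zeta(3)+\zeta(2)t,\qquad
\frac{E}{TZ_1}=\frac57\,t\nu_0+3\zeta(4)+3\zeta(3)t,\qquad
\nu_0=\frac{t^{5/2}}{2\eta\Gamma(7/2)} .
\]
Since $\nu$ increases with $t$, the solution indeed has $t$ of order $\eta^{2/5}$.

The analog of the condensate is the number $N_0$ of particles in the levels with $x<0$, which equals $Z_1\nu_0$ to this accuracy. With $\mu_{\rm TF}=\frac\omega2(15Na_s/a_{\rm ho})^{2/5}$, and with the same error,
\begin{align}
\frac{N_0}{N}&=1-\theta^3-\frac{\zeta(2)}{\zeta(3)}\,\frac{\mu_{\rm TF}}{T_\B}\,\theta^2(1-\theta^3)^{2/5},\label{eq:N0}\\
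\frac{E}{NT_\B}&=\frac{3\zeta(4)}{\zeta(3)}\,\theta^4+\frac{\mu_{\rm TF}}{7T_\B}\,(1-\theta^3)^{2/5}(5+16\theta^3).\label{eq:E}
\end{align}
These are the known mean-field formulas for the interacting gas \cite{Dalfovo}, obtained here from independent levels. Likewise, (\ref{eq:pint}) gives to leading order
\begin{equation}\label{eq:FTF}
F_{\rm int}-F_\B=\tfrac57N\mu_{\rm TF}(1-\theta^3)^{7/5}.
\end{equation}

The WNAPS occupation numbers \cite{Rovenchak} are $n_j=[z^{-1}e_q^{\eps_j/T}-\alpha]^{-1}$, with the fugacity $z$ and the Tsallis exponential $e_q$. Integrating $z\,\partial_z\ln\Xi=N$ from $z=0$ gives
\[
\ln\Xi=-\alpha^{-1}\sum_jg_j\ln\big(1-\alpha z/e_q^{\eps_j/T}\big).
\]
Below the transition $z=1/\alpha$, and
\begin{equation}\label{eq:W}
F=-NT\ln\alpha-TZ_1J(\alpha,q),
\end{equation}
where $J$ is bounded for $\alpha$ and $q$ near unity.

Suppose that $\alpha$ and $q$ stay near unity, with any dependence on $N$ and $T$. Then (\ref{eq:W}) and $F_\B$ vanish as $T\to0$, while $F_{\rm int}$ tends to the positive ground-state energy. Thus ${\cal R}\to0$, and the supremum in (\ref{eq:main}) is at least 1 for WNAPS, however dilute the gas is.

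The discrepancy is not confined to low temperatures. For $N$-independent parameters, (\ref{eq:W}) is affine in $N$ throughout the condensed phase, whereas (\ref{eq:FTF}) grows as the $7/5$ power of the excess particle number. WNAPS then also has a saturated thermal cloud, in contrast to (\ref{eq:N0}) and to the measurements of \cite{Tammuz}.

\section{Critical temperature of a finite system}\label{sec:Tc}

For the discrete spectrum only finitely many levels have $M_j\ge1$, so the specific heat is a smooth function of $T$. As for a finite ideal gas, the critical temperature is defined by $N=\sum_{j\ge1}g_jn_j$ with the ground level at threshold, $x_0=0$. Then $x_j=j\tau$, where $\tau=\omega/T$. Let $\tau$ and $\eta$ tend to zero in any manner.

The Bose distribution contributes the standard sum
\[
\tau^3\sum_{j\ge1}\frac{g_j}{e^{j\tau}-1}=\zeta(3)+\frac32\zeta(2)\tau+o(\tau).
\]
For $j\ge1$ one has $\tau^2g_j\le3x_j^2$ and $\xi_j\le\frac52x_j$. The correction (\ref{eq:n1}) is therefore at most $C\tau\sum_jx_je^{-c\sqrt{x_j}/\eta}=O(\eta^4)$.

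Divided by $b$, the correction (\ref{eq:n2}) tends to the Bose covariance $\sum_l lu_le^{-lx}$, locally uniformly in $x>0$. The bound in (\ref{eq:n2}) provides an integrable majorant for the Riemann sum over $j$. Hence
\[
\tau^3N=\zeta(3)+\tfrac32\zeta(2)\tau+4S\eta+o(\tau+\eta),
\]
where
\[
S=\sum_l\frac{u_l}{l^{5/2}}
=\zeta(3/2)\zeta(2)-\frac12\sum_{i,j\ge1}\frac1{(ij)^{3/2}(i+j)^{1/2}} .
\]
Solving for the temperature,
\begin{equation}\label{eq:Tc}
\frac{T_c-T_\B}{T_\B}=-\frac{\zeta(2)}{2[\zeta(3)]^{2/3}}\,N^{-1/3}
-\frac{4S}{3\zeta(3)}\,\eta_\B+o(N^{-1/3}+\eta_\B).
\end{equation}
The coefficient $4S/3\zeta(3)=3.426\ldots$ is exactly the known first-order one \cite{Giorgini,Arnold}, so the second term is $-1.33\,(a_s/a_{\rm ho})N^{1/6}$. Both shifts were supplied as input to fix the parameters in \cite{Rovenchak}. Here they follow from the definition (\ref{eq:def}).

\section{Temperature-independent statistics in a box}\label{sec:box}

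A temperature-independent statistics of independent levels is specified by an occupation number $n(x,k)\ge0$ that is non-increasing and right-continuous in $x$. The density is
\[
\rho(\mu,T)=\frac1{2\pi^2}\int_0^\infty k^2\,n\!\left(\frac{k^2-\mu}{T},k\right)dk ,
\]
and the free energy is the Legendre transform of the corresponding pressure. The dependence on $k$ and $a_s$ is arbitrary. The Gentile, Haldane--Wu and Polychronakos statistics with any momentum-dependent parameters belong to this class.

Fix $a_s$, and suppose that such a gas satisfies (\ref{eq:main}). Its reduced free energy is then $f_*(\nu)+o(\eta)$ as $T\to0$, at each fixed $\nu>\zeta_0K^{-3/2}$. Slopes of convex functions converge together with the functions. Hence $\mu/T$ tends to a negative limit for $\nu<\zeta_0$. For $\nu>\zeta_0$, where $f_\B$ is constant, $\mu/\Delta$ tends to $(\nu+\zeta_0)/2\zeta_0$.

In particular, $\mu$ is not pinned at a condensation value for $\mu\le2\Delta$. With $\rho_c=\zeta_0/\lambda^3\propto T^{3/2}$, it follows that
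\begin{equation}\label{eq:strips}
\rho(\Delta,T)-\rho(\tfrac12\Delta,T)=o(\rho_c),\qquad
\rho(2\Delta,T)-\rho(\Delta,T)=[2+o(1)]\rho_c .
\end{equation}

These two relations are incompatible. Let ${\cal M}$ be the positive measure $k^2dk\,|d_xn|/2\pi^2$ on the half-plane of points $(k,x)$ with $k>0$. It does not depend on $T$. With $\vartheta=(k^2-Tx)/\Delta(T)$,
\[
\rho(h_2\Delta,T)-\rho(h_1\Delta,T)={\cal M}\{h_1\le\vartheta<h_2\}.
\]
Follow one point $(k,x)$ as $T$ grows. Since $\Delta\propto T^{3/2}$,
\[
-\frac{d\vartheta}{d\ln T}=\frac\vartheta2+\frac{k^2}{\Delta}.
\]
Thus $\vartheta$ falls monotonically from $+\infty$ through the values $2$, $1$ and $\frac12$.

The rate of the fall is at least $\vartheta/2$, so the passage from $2$ to $\frac12$ multiplies $T$ by at most 16. The rate also decreases with $T$. The range of $\ln T$ spent in $1\le\vartheta<2$ is therefore at most twice that spent in $\frac12\le\vartheta<1$. Integration over ${\cal M}$ gives, for every $T_1$,
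\[
\int_{T_1}^{2T_1}\left[\rho(2\Delta,T)-\rho(\Delta,T)\right]\frac{dT}{T}
\le2\int_{T_1}^{32T_1}\left[\rho(\Delta,T)-\rho(\tfrac12\Delta,T)\right]\frac{dT}{T}.
\]
By (\ref{eq:strips}), as $T_1\to0$ the left side is of order $T_1^{3/2}$ and the right side is $o(T_1^{3/2})$. This contradiction proves the last statement of the main result.

\section{Conclusions}\label{sec:concl}

The dilute 3D Bose gas was shown to have the free energy of an ideal gas with the weakly deformed Gentile statistics (\ref{eq:def}), to leading order in the interaction and uniformly across the transition. The two parameters of each level are fixed by the scattering length. A temperature-independent statistics with this property exists in every power-law trap and does not exist in a box. In the harmonic trap the worst-case relative error of the interaction free energy tends to zero, whereas for WNAPS it is at least 100\%.

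The comparison with the many-body system concerns the free energy in the thermodynamic limit, and no convergence rate is given. Equations (\ref{eq:N0}), (\ref{eq:E}) and (\ref{eq:Tc}) are derived for the model. They agree with the accepted results for the interacting gas but are not proved here for the Hamiltonian (\ref{eq:H}). The model contains neither phonons nor critical fluctuations. Whether the weights of the nearly filled levels can also account for the Bogoliubov corrections remains open.

\end{document}
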